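\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\ri}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\perm}{\epsilon}
\newcommand{\sweyl}{\sigma_{\mathrm{Weyl}}}

\begin{document}

\title{Spectrum of the Maxwell Equations for a Flat Interface between Periodic Dispersive Media: A Short Proof}
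\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the time-harmonic Maxwell pencil in two and three dimensions for two layered dispersive media which meet at a flat interface. For periodic media, Dohnal, Plum, Schmidt and Wood described parts of the resolvent set and of the Weyl spectrum by means of Floquet discriminants. We give a short, self-contained proof of their theorem. The resolvent bound at large wave numbers comes from testing one scalar equation against one explicit function, and no asymptotics of fundamental solutions are needed. The proof works under weaker hypotheses, covers homogeneous media as a special case, and determines the spectrum at every non-zero frequency at which the permittivity has no zeros.
\end{abstract}

\section{Introduction}

This paper deals with the spectral problem
\begin{equation}\label{E:Maxwell}
\nabla\times\nabla\times E-\omega^2\perm(x_1,\omega)E=0,\qquad \nabla\cdot(\perm E)=0\qquad\text{in }\R^N,\quad N=2,3,
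\end{equation}
where $E$ takes values in $\C^3$ and $\nabla=(\partial_{x_1},\partial_{x_2},0)^\top$ if $N=2$. The complex permittivity $\perm$ equals $\perm_\pm$ for $x_1\in\R_\pm:=\{\pm x_1>0\}$. It may depend in any way on the frequency $\omega$, which ranges over
$$D(\perm):=\{\omega\in\C:\perm_\pm(\cdot,\omega)\in W^{3,\infty}(\R_\pm)\}.$$
We abbreviate $W:=\omega^2\perm(\cdot,\omega)$ and $W_\pm:=\omega^2\perm_\pm(\cdot,\omega)$. Our only exceptional sets are
$$\Omega_0^\pm:=\Big\{\omega\in D(\perm):\inf_{\R_\pm}|W|=0\Big\},\qquad \Omega_0:=\Omega_0^+\cup\Omega_0^-.$$

The self-adjoint problem for a flat interface between vacuum and a Drude material was analysed in \cite{CHJ}. Arbitrary homogeneous media in one and two dimensions were treated in \cite{BDPW}. The closest work is that of Dohnal, Plum, Schmidt and Wood \cite{DPSW}, whose Theorems A and B concern periodic and homogeneous media for $N=2,3$. We know of no other proof of the periodic result. The delicate case is $\perm_+(0)+\perm_-(0)=0$, where transmission problems are known to lose regularity; see \cite{Ola,Vinoles} for scalar equations and \cite{NS} for Maxwell's equations with sign-changing coefficients. In particular, \cite{Vinoles} reads off the loss, for piecewise constant coefficients, from the first non-vanishing term in the expansion of a modal determinant.

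The main difficulty is to bound the resolvent uniformly in the tangential wave number $k$. In \cite{DPSW} the resolvent is written out in terms of fundamental systems and estimated by twelve $k$-dependent quantities. These are then controlled through large-$k$ asymptotics of Floquet exponents and Floquet solutions. We avoid all of these steps. For bounded $k$, continuity of the inverse is enough. For large $k$, we prove an a priori estimate for the normal component of $\perm E$ by two integrations by parts (Lemma \ref{L:large-k}). This estimate does not use periodicity. The same scalar unknown also shortens the construction of Weyl sequences, because fields built from it satisfy the divergence condition automatically.

The Fourier transform and rotation in Section \ref{S:trafo} are those of \cite{DPSW}, and the splitting into two polarisations is classical. The other tools are also classical: Green's function of an exponential dichotomy \cite{Coppel,Palmer}, the Liouville--Green (WKB) ansatz \cite{Olver}, and Shnol's truncation of generalised eigenfunctions \cite{Glazman}. We prove what we need of them.

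\subsection{The Mathematical Setting}

We use the setting of \cite{BDPW,DPSW}. The pencil $\cL=(L(\omega))_{\omega\in D(\perm)}$ consists of the operators
$$L(\omega):\cD_\omega\to\cR,\qquad L(\omega)E:=\nabla\times\nabla\times E-WE,$$
where, with all derivatives taken in the sense of distributions on $\R^N$,
\begin{align*}
\cD_\omega&:=\{E\in L^2(\R^N)^3:\ \nabla\times E,\ \nabla\times\nabla\times E\in L^2(\R^N)^3,\ \nabla\cdot(\perm E)=0\},\\
\cR&:=\{f\in L^2(\R^N)^3:\ \nabla\cdot f=0\}.
\end{align*}

\subsubsection{Definition of the Spectrum}

A frequency $\omega\in D(\perm)$ lies in the \textbf{resolvent set} $\rho(\cL)$ if $L(\omega)$ is bijective and has a bounded inverse, and in the \textbf{spectrum} $\sigma(\cL)$ otherwise. It lies in the \textbf{point spectrum} $\sigma_p(\cL)$ if $\ker L(\omega)\neq\{0\}$; the dimension of this kernel is its geometric multiplicity. It lies in the \textbf{Weyl spectrum} $\sweyl(\cL)$ if there are $E_n\in\cD_\omega$ with $\|E_n\|_{L^2}=1$, $E_n\rightharpoonup0$ and $L(\omega)E_n\to0$ in $L^2(\R^N)^3$.

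\subsection{Main Results}

For each $k\ge0$, the two polarisations lead to two systems $Y'=MY$ in the variable $x_1$, with the matrices
\begin{equation}\label{E:systems}
M^{(v)}_k:=\begin{pmatrix}0&1-k^2/W\\-W&0\end{pmatrix},\qquad
M^{(w)}_k:=\begin{pmatrix}0&1\\k^2-W&0\end{pmatrix}.
\end{equation}
We call them the $v$-system and the $w$-system, and write their solutions as $(v,h)^\top$ and $(w,w')^\top$. Solutions are locally absolutely continuous, also across $x_1=0$. The $v$-system is considered on $\R_\pm$ only if $\omega\notin\Omega_0^\pm$, and this is understood in every hypothesis about it.

If $\perm_\pm$ are periodic, the \textbf{discriminants} $D_\pm^{(v)}(k)$ and $D_\pm^{(w)}(k)$ are the traces of the monodromy matrices over one period in $\R_\pm$. If both discriminants of a system lie outside $[-2,2]$, it has non-trivial solutions $Y_\pm$ decaying at $\pm\infty$, unique up to constant factors (Section \ref{S:fund}). Their Wronskian $\det(Y_+,Y_-)$ is denoted by $d(k)$ for the $v$-system and by $\widetilde d(k)$ for the $w$-system.

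\begin{mainthm}[periodic $\perm_\pm$]\label{T:A}
Let $N=2,3$ and $\omega\in D(\perm)$, and let $\perm_\pm(\cdot,\omega)$ be $a_\pm$-periodic.
\begin{itemize}
\item[(a)] (\textbf{resolvent set}) Let $\omega\notin\Omega_0$ and
\begin{equation}\label{E:hyp}
D_\pm^{(v)}(k),\ D_\pm^{(w)}(k)\notin[-2,2],\quad d(k)\ne0,\quad\widetilde d(k)\neq0\qquad\text{for all }k\ge0.
\end{equation}
Then $\omega\in\rho(\cL)$, provided that at $x_1=0$
\begin{equation}\label{E:nondeg}
\perm_++\perm_-\ne0\quad\text{or}\quad\perm_+'-\perm_-'\ne0\quad\text{or}\quad\perm_+''+\perm_-''+4\omega^2\perm_+^2\ne0.
\end{equation}
\item[(b)] (\textbf{radiation away from the interface}) If one of the four discriminants lies in $[-2,2]$ at some $k_0\ge0$, then $\omega\in\sweyl(\cL)$.
\item[(c)] (\textbf{radiation along the interface}) If, for some $k_0\ge0$,
$$D_\pm^{(v)}(k_0)\notin[-2,2]\text{ and }d(k_0)=0,\qquad\text{or}\qquad D_\pm^{(w)}(k_0)\notin[-2,2]\text{ and }\widetilde d(k_0)=0,$$
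then $\omega\in\sweyl(\cL)$.
\item[(d)] (\textbf{eigenvalues}) $\omega$ is not an eigenvalue of finite geometric multiplicity.
\item[(e)] (\textbf{sharpness}) If $\omega\notin\Omega_0$, \eqref{E:hyp} holds and \eqref{E:nondeg} fails, then $\omega\in\sweyl(\cL)$.
\end{itemize}
\end{mainthm}

Parts (a)--(e) follow from Theorems \ref{T:resolvent}, \ref{T:away}, \ref{T:along}, \ref{T:eigen} and \ref{T:sharp}, respectively, none of which assumes periodicity. Together they show that, outside $\Omega_0$, the conditions in (a) are necessary as well as sufficient and the spectrum coincides with the Weyl spectrum.

\begin{remark}\label{R:compare}
Theorem \ref{T:A} contains \cite[Theorem A]{DPSW}, with our $k$ being the length of the wave vector used there. In that paper, the discriminants and Wronskians are those of
$$-(Pv')'+\perm v=0,\quad P:=\frac{\perm}{k^2-W},\qquad\text{and}\qquad -w''+(k^2-W)w=0,$$
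where in the first equation $k^2-W$ is assumed to be bounded away from zero. The second equation is our $w$-system. The first has a monodromy matrix only if $1/P$ is integrable over a period. Since $\perm_\pm$ is Lipschitz, this means that it has no zeros. For $\omega\ne0$ the substitution $h=-\omega^2Pv'$ then gives our $v$-system, with the same discriminants and the same zeros of $d$. For $\omega=0$ we have $D^{(w)}_+(0)=2$, so that (b) gives $0\in\sweyl(\cL)$ without any further hypothesis.

Part (a) in \cite{DPSW} assumes that the range of $W$ has positive distance from the whole half-line $[0,\infty)$, and that one of the first two alternatives in \eqref{E:nondeg} holds. Part (e) has no counterpart there.
\end{remark}

For constant $\perm_\pm$ and $\omega\notin\Omega_0$, the third alternative in \eqref{E:nondeg} is always true. Thus \cite[Theorem B]{DPSW}, which we state next, needs no separate resolvent estimate.

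\begin{mainthm}[constant $\perm_\pm$]\label{T:B}
Let $N=2,3$ and let $\perm_\pm$ be independent of $x_1$. With $S:=W_++W_-$, put
\begin{align*}
\cM_\pm&:=\{\omega\in D(\perm)\setminus\Omega_0:\ W_\pm\in(0,\infty)\},\\
\cN&:=\{\omega\in D(\perm)\setminus\Omega_0:\ S\ne0,\ \ W_+^2/S,\,W_-^2/S\notin[0,\infty),\ \ W_+W_-/S\in(0,\infty)\}.
\end{align*}
\begin{itemize}
\item[(a)] (\textbf{resolvent set}) $D(\perm)\setminus(\cN\cup\cM_+\cup\cM_-\cup\Omega_0)\subset\rho(\cL)$.
\item[(b)] (\textbf{radiation away from the interface}) $\cM_+\cup\cM_-\subset\sweyl(\cL)$.
\item[(c)] (\textbf{radiation along the interface}) $\cN\subset\sweyl(\cL)$.
\item[(d)] (\textbf{eigenvalues}) $\sigma_p(\cL)\subset\Omega_0$.
\end{itemize}
\end{mainthm}

\section{Preliminaries}

From now on $\omega\in D(\perm)$ is fixed. We write $x$ for $x_1$ and $\|\cdot\|$ for the $L^2$-norm on $\R$, and we set $q:=1/W$ on each half-line where $W$ is bounded away from zero. Positive constants $c,C$ may depend on $W$ but not on $k$.

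\subsection{Transformation of the Problem}\label{S:trafo}

Take the Fourier transform in the variables parallel to the interface, with dual variable $\xi\in\R^{N-1}$. For $\xi\neq0$, rotate the values of the field about the first axis so that the tangential wave vector becomes $(0,k,0)^\top$ with $k=|\xi|$. The resulting map $\cU$ is unitary on $L^2(\R^N)^3$. Since rotations respect the cross product, it turns curl and divergence into $\nabla_k\times$ and $\nabla_k\cdot$, where $\nabla_k:=(\partial_x,\ri k,0)^\top$. For $u=(u_1,v,w)^\top$ and $h:=v'-\ri ku_1$ we have
\begin{equation}\label{E:Lk}
\nabla_k\times u=\begin{pmatrix}\ri kw\\-w'\\h\end{pmatrix},\qquad
L_ku:=\nabla_k\times\nabla_k\times u-Wu=\begin{pmatrix}\ri kh-Wu_1\\-h'-Wv\\-w''+(k^2-W)w\end{pmatrix}.
\end{equation}
The one-dimensional versions of $\cD_\omega$ and $\cR$ are therefore
\begin{align*}
\cD_k&:=\{u\in L^2(\R)^3:\ v,h\in H^1(\R),\ w\in H^2(\R),\ \nabla_k\cdot(\perm u)=0\},\\
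\cR_k&:=\{r\in L^2(\R)^3:\ \nabla_k\cdot r=0\}.
\end{align*}
All interface conditions are contained in the Sobolev spaces on $\R$.

\begin{lemma}\label{L:fibre}
Let $E,f\in L^2(\R^N)^3$, $u=\cU E$ and $r=\cU f$. Then $f\in\cR$ if and only if $r(\cdot,\xi)\in\cR_{|\xi|}$ for a.e.\ $\xi$. Further, $E\in\cD_\omega$ and $L(\omega)E=f$ if and only if $u(\cdot,\xi)\in\cD_{|\xi|}$ and $L_{|\xi|}u(\cdot,\xi)=r(\cdot,\xi)$ for a.e.\ $\xi$.
\end{lemma}

\begin{proof}
An identity $\nabla\times F=G$ or $\nabla\cdot F=0$ for $L^2$-fields holds if and only if its transform holds on $\R$ for a.e.\ $\xi$. To see this, test with products $\varphi(x)\zeta(\xi)$, with $\varphi$ in a countable dense subset of $H^1(\R)$. It remains to check, for the last ``if'', that $\nabla_k\times u$ is square integrable in $(x,\xi)$. Integration by parts in \eqref{E:Lk} gives $\|\nabla_k\times u\|^2=\int_\R(r+Wu)\cdot\overline u\dd x$ for a.e.\ $\xi$, and the right-hand side is integrable in $\xi$.
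\end{proof}

We use two forms of the equation $L_ku=r$. The first is regular at $k=0$.

\begin{lemma}\label{L:system}
Let $\omega\notin\Omega_0$, $k\ge0$ and $r\in\cR_k$. The solutions $u\in\cD_k$ of $L_ku=r$ correspond one-to-one, via $u_1=q(\ri kh-r_1)$, to the solutions in $H^1(\R)^2$ of
\begin{equation}\label{E:inhom}
(\partial_x-M_k^{(v)})\binom vh=-\binom{\ri kqr_1}{r_2},\qquad
(\partial_x-M_k^{(w)})\binom w{w'}=-\binom0{r_3}.
\end{equation}
\end{lemma}

\begin{proof}
The formula for $u_1$ is the first row of $L_ku=r$. Given this formula, \eqref{E:inhom} consists of the relation $h=v'-\ri ku_1$ and the other two rows. The divergence condition follows from $\omega^2\perm u=\nabla_k\times\nabla_k\times u-r$ and $\omega\ne0$.
\end{proof}

The second form is a scalar equation for $y=Wu_1$. For $k>0$ define
$$A_ky:=-(qy')'+(k^2q-1)y,\qquad J_ky:=(y,\ \ri k^{-1}y',\ 0)^\top.$$
Then $\nabla_k\cdot J_ky=0$ and $\|J_ky\|^2=\|y\|^2+k^{-2}\|y'\|^2$ for $y\in H^1(\R)$.

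\begin{lemma}\label{L:scalar}
Let $\omega\notin\Omega_0$ and $k>0$.
\begin{itemize}
\item[i)] If $u\in\cD_k$, then $y:=Wu_1$ satisfies $y,qy'\in H^1(\R)$, $(u_1,v,0)^\top=qJ_ky$ and $A_ky=(L_ku)_1$.
\item[ii)] If $y,qy',A_ky\in H^1(\R)$, then $qJ_ky\in\cD_k$ and $L_k(qJ_ky)=J_kA_ky$.
\end{itemize}
For $y$ supported in $\R_\pm$, statement ii) only requires $\omega\notin\Omega_0^\pm$.
\end{lemma}

\begin{proof}
With $y=Wu_1$, the divergence condition reads $y'=-\ri kWv$, that is, $(u_1,v,0)^\top=qJ_ky$. For such a field, $h=v'-\ri ku_1=-\ri k^{-1}(A_ky+y)$. Inserting this in \eqref{E:Lk} gives both statements.
\end{proof}

Note also that every solution $(v,h)^\top$ of the homogeneous $v$-system satisfies
\begin{equation}\label{E:Ah}
qh'=-v,\qquad A_kh=0.
\end{equation}

\subsection{Notation and Fundamental Solutions}\label{S:fund}

Both matrices in \eqref{E:systems} have trace zero, so the Wronskian of any two solutions is constant. We call a system \textbf{unstable} on $\R_\pm$ if, for some $\nu_\pm>0$, all its solutions are $O(e^{\nu_\pm|x|})$ on $\R_\pm$ and a non-trivial solution $Y_\pm$ is $O(e^{-\nu_\pm|x|})$ there. Any solution which is bounded on $\R_\pm$ is then a multiple of $Y_\pm$, because its Wronskian with $Y_\pm$ tends to zero. If the system is unstable on both half-lines, we continue $Y_\pm$ to solutions on $\R$ and define $d(k)$ or $\widetilde d(k)$ as $\det(Y_+,Y_-)$, as before.

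For $a$-periodic coefficients we need only the first step of Floquet theory \cite{Eastham}. The monodromy matrix has eigenvalues $\lambda,\lambda^{-1}$, its trace is $D=\lambda+\lambda^{-1}$, and its eigenvectors give solutions with $Y(x+a)=\lambda^{\pm1}Y(x)$. As $|\lambda|=1$ exactly when $D\in[-2,2]$, we have
\begin{equation}\label{E:Floquet}
\begin{aligned}
D\notin[-2,2]&\quad\Longrightarrow\quad\text{the system is unstable},\\
D\in[-2,2]&\quad\Longrightarrow\quad\text{there is a solution $Y\neq0$ with $|Y|$ periodic}.
\end{aligned}
\end{equation}

For constant coefficients everything can be computed.

\begin{lemma}\label{L:const}
Let $W_\pm$ be non-zero constants.
\begin{itemize}
\item[i)] If $W_\pm\notin[k^2,\infty)$, both systems are unstable on $\R_\pm$. Otherwise neither has a non-trivial solution in $L^2(\R_\pm)^2$.
\item[ii)] Consider those $k\ge0$ with $W_+,W_-\notin[k^2,\infty)$. There $\widetilde d$ has no zero, while $d$ has exactly one zero if $\omega\in\cN$ and none otherwise.
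\end{itemize}
\end{lemma}

\begin{proof}
i) Both matrices satisfy $M^2=(k^2-W_\pm)I$. In the first case their eigenvalues are $\kappa_\pm$ and $-\kappa_\pm$, where $\kappa_\pm^2=k^2-W_\pm$ and $\operatorname{Re}\kappa_\pm>0$. In the second case all solutions are periodic or affine.

ii) We may take $Y_\pm(0)=(1,\mp\kappa_\pm)^\top$ for the $w$-system and $Y_\pm(0)=(\pm\kappa_\pm/W_\pm,1)^\top$ for the $v$-system. Hence
$$\widetilde d(k)=\kappa_++\kappa_-\ne0,\qquad d(k)=\frac{\kappa_+}{W_+}+\frac{\kappa_-}{W_-}.$$
If $d(k)=0$, then $W_+\ne W_-$, and squaring gives $(W_--W_+)(k^2S-W_+W_-)=0$. Thus $S\ne0$ and
\begin{equation}\label{E:disp}
k^2=W_+W_-/S>0,\qquad k^2-W_\pm=-W_\pm^2/S,
\end{equation}
which determines $k$ and shows $\omega\in\cN$. Conversely, let $\omega\in\cN$ and define $k$ by \eqref{E:disp}. Then $W_\pm\notin[k^2,\infty)$, and both numbers $\kappa_\pm/W_\pm$ have the square $-1/S$. If they were equal, we would get $\kappa_+\kappa_-=-k^2<0$, which is impossible for two numbers with positive real part. Hence $d(k)=0$.
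\end{proof}

\section{The Resolvent Set}

\begin{definition}
Let $\cS_0$ be the set of all $\omega\in D(\perm)\setminus\Omega_0$ such that, for every $k\ge0$, both systems are unstable on both half-lines, $d(k)\ne0$ and $\widetilde d(k)\ne0$.
\end{definition}

No uniformity in $k$ is required in this definition.

\begin{theorem}\label{T:resolvent}
If $\omega\in\cS_0$ and \eqref{E:nondeg} holds, then $\omega\in\rho(\cL)$.
\end{theorem}

The proof rests on two lemmas, one for bounded $k$ and one for large $k$.

\begin{lemma}\label{L:Green}
Let $\omega\in\cS_0$. There are bounded operators $R_k$ on $L^2(\R)^3$, norm-continuous in $k\in[0,\infty)$, such that for $r\in\cR_k$ the equation $L_ku=r$ has the unique solution $u=R_kr$ in $\cD_k$.
\end{lemma}

\begin{proof}
Let $M$ be either matrix in \eqref{E:systems}. We claim that $\partial_x-M:H^1(\R)^2\to L^2(\R)^2$ is bijective. An element of the kernel is bounded, hence a multiple of both $Y_+$ and $Y_-$, hence zero.

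For surjectivity, put $\theta(x):=\nu_\pm x$ on $\R_\pm$ and $\nu:=\min\{\nu_+,\nu_-\}$. Then $Y_\pm=O(e^{\mp\theta})$ on all of $\R$, so
$$|Y_+(x)|\,|Y_-(t)|=O(e^{-\nu(x-t)})\qquad\text{uniformly for }t\le x.$$
Write a given $F\in L^2(\R)^2$ as $F=f_+Y_++f_-Y_-$. By Cramer's rule, $f_\pm=O(|Y_\mp||F|)$. The function
$$Y(x):=Y_+(x)\int_{-\infty}^xf_+\dd t-Y_-(x)\int_x^\infty f_-\dd t$$
solves $Y'=MY+F$ and is dominated by a multiple of $e^{-\nu|\cdot|}*|F|\in L^2(\R)$. Thus $Y\in H^1(\R)^2$, and the claim follows.

The bounded operator $\partial_x-M$ is norm-continuous in $k$, and therefore so is its inverse. We define $R_k$ by solving \eqref{E:inhom} and applying Lemma \ref{L:system}.
\end{proof}

For large $k$ we use an explicit approximate solution of $A_k\phi=0$. Let $\omega\notin\Omega_0$. On each half-line we have
\begin{equation}\label{E:WA}
WA_ky=-y''+by'+(k^2-W)y,\qquad b:=W'/W.
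\end{equation}
The potential in the Liouville normal form of this expression, which also occurs in \cite[Section 2.1]{DPSW}, is
$$V:=\frac{b^2}4-\frac{b'}2-W=\frac{3b^2}{4}-\frac{W''}{2W}-W.$$
Both $V$ and $V'$ are bounded on $\R_\pm$. Define
$$\phi(x)=\phi_k(x):=\exp\int_0^xs\dd t,\qquad s:=\frac b2\mp\Big(k+\frac V{2k}\Big)\quad\text{on }\R_\pm.$$
Then $\phi$ is continuous and $\phi(0)=1$. By $A_k\phi$ we always mean the function computed separately on $\R_+$ and $\R_-$, namely
$$WA_k\phi=(-s'-s^2+bs+k^2-W)\phi=\Big(\pm\frac{V'}{2k}-\frac{V^2}{4k^2}\Big)\phi.$$
For large $k$ we have $|s\pm k|\le k/2$ on $\R_\pm$. Hence $|\phi(x)|\le e^{-k|x|/2}$ and
\begin{equation}\label{E:phi}
\|\phi\|^2\le2/k,\qquad\|J_k\phi\|\le2\|\phi\|,\qquad\|A_k\phi\|\le Ck^{-1}\|\phi\|.
\end{equation}
If $y,qy'\in H^1(\R)$, Green's formula on the two half-lines gives
\begin{equation}\label{E:Green}
\int_\R\phi\,A_ky\dd x-\int_\R y\,A_k\phi\dd x=\mu(k)\,y(0),
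\end{equation}
where, with subscripts denoting one-sided values at $0$ and using $qb=-q'$,
$$\mu(k):=(q\phi')_--(q\phi')_+=(q_++q_-)\,k+\frac{q_+'-q_-'}2+\frac{q_+V_++q_-V_-}2\,\frac1k.$$
The first coefficient vanishes exactly when $W_-=-W_+$. In that case the second is $-(W_+'-W_-')/(2W_+^2)$. If this vanishes too, then $b_-=-b_+$ and the third is $-(W_+''+W_-''+4W_+^2)/(4W_+^2)$. Consequently,
\begin{equation}\label{E:mu}
|\mu(k)|\ge c/k\ \text{ for large $k$ if \eqref{E:nondeg} holds},\qquad\mu\equiv0\ \text{ if \eqref{E:nondeg} fails}.
\end{equation}

\begin{lemma}\label{L:large-k}
Let $\omega\notin\Omega_0$ and assume \eqref{E:nondeg}. For all sufficiently large $k$,
$$\|J_ky\|\le C\|A_ky\|\qquad\text{whenever }y,qy'\in H^1(\R).$$
\end{lemma}

\begin{proof}
Split $y=y(0)\phi+z$. By \eqref{E:phi}, \eqref{E:Green} and \eqref{E:mu},
\begin{equation}\label{E:trace}
\|y(0)\phi\|\le\frac{\|\phi\|^2}{|\mu(k)|}\big(\|A_ky\|+Ck^{-1}\|y\|\big)\le C\big(\|A_ky\|+k^{-1}\|y\|\big).
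\end{equation}
The remainder $z$ lies in $H^2(\R_\pm)$ and vanishes at $0$. So \eqref{E:WA} can be integrated by parts on each half-line without boundary terms:
$$\int_{\R\setminus\{0\}}\overline z\,WA_kz\dd x=k^2\|J_kz\|^2+\int_\R(bz'-Wz)\,\overline z\dd x.$$
The last integral has modulus at most $Ck\|J_kz\|^2$. For large $k$ it follows that
$$\|J_kz\|\le Ck^{-2}\|A_kz\|\le C\big(\|A_ky\|+\|y(0)\phi\|\big).$$
Combining this with \eqref{E:phi} and \eqref{E:trace}, we get
$$\|J_ky\|\le\|J_kz\|+2\|y(0)\phi\|\le C\|A_ky\|+Ck^{-1}\|y\|.$$
Since $\|y\|\le\|J_ky\|$, the last term can be absorbed for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:resolvent}]
Let $r\in\cR_k$ and $u=R_kr$. For large $k$, Lemmas \ref{L:scalar}\,i) and \ref{L:large-k} give $\|(u_1,v)\|\le C\|r_1\|$. Testing the third row of $L_ku=r$ with $\overline w$ gives $(k^2-\|W\|_\infty)\|w\|\le\|r_3\|$. On the remaining compact interval of $k$, the operators $R_k$ are uniformly bounded by continuity. Hence $\|R_kr\|\le C\|r\|$ for all $k\ge0$ and $r\in\cR_k$.

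For $f\in\cR$, the map $\xi\mapsto R_{|\xi|}(\cU f)(\cdot,\xi)$ is measurable, because $R_k$ is continuous. Its $L^2$-norm is at most $C\|f\|_{L^2}$. By Lemma \ref{L:fibre}, its image under $\cU^{-1}$ is the unique solution of $L(\omega)E=f$ in $\cD_\omega$.
\end{proof}

\subsection{Periodic and Homogeneous Media}

For periodic media, \eqref{E:hyp} and \eqref{E:Floquet} give $\omega\in\cS_0$. This proves Theorem \ref{T:A}(a).

For homogeneous media and $\omega\notin\cN\cup\cM_+\cup\cM_-\cup\Omega_0$, Lemma \ref{L:const} gives $\omega\in\cS_0$, and the third alternative in \eqref{E:nondeg} holds. This proves Theorem \ref{T:B}(a).

\begin{remark}
The proof of \cite[Proposition 3.3]{DPSW} for homogeneous media uses the bound $|\perm_-\kappa_++\perm_+\kappa_-|\ge c(1+k)$. This fails if $\perm_++\perm_-=0$, when the left-hand side is $O(1/k)$. The argument above includes that case, so the statement of Theorem \ref{T:B}(a) is unaffected.
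\end{remark}

\subsection{General Media}

Although we do not need it below, Theorem \ref{T:resolvent} also contains the general result $\cS\subset\rho(\cL)$ of \cite[Theorem 3.2]{DPSW}. Conditions i)--iii) in the definition of $\cS$ \cite[Definition 3.1]{DPSW} imply $\omega\in\cS_0$. We show that condition iv), the boundedness of twelve quantities $\alpha_1^\pm,\dots,\alpha_6^\pm$, implies \eqref{E:nondeg}.

Write $Y_\pm=(v_\pm,h_\pm)^\top$ for the $v$-system. The first summand of $\alpha_3^\pm$ alone gives $|v_\mp(0)|\,\|v_\pm'\|_{L^2(\R_\pm)}\le C(1+k^3)|d(k)|$. Since $h=Wv'/(W-k^2)$, we have for large $k$
$$|v_\mp(0)|\,\|h_\pm\|_{L^2(\R_\pm)}\le Ck|d(k)|.$$
Suppose that \eqref{E:nondeg} fails. By \eqref{E:mu}, the two one-sided values of $q\phi'$ at $0$ equal the same number $m$, and $|m|\ge ck$. Green's formula and \eqref{E:Ah} give
$$I_\pm:=\int_{\R_\pm}h_\pm A_k\phi\dd x=\pm\big(mh_\pm(0)+v_\pm(0)\big).$$
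Using $\|A_k\phi\|\le Ck^{-3/2}$, we obtain
$$ck|d(k)|\le|m\,d(k)|=|v_-(0)I_++v_+(0)I_-|\le Ck^{-1/2}|d(k)|.$$
For large $k$ this contradicts $d(k)\ne0$.

\section{Weyl Spectrum}

All our Weyl sequences are obtained from one-dimensional approximate solutions by the following lemma. We call $(u_k)_{k\ge k_0}$ a \textbf{continuous family} if $u_k\in\cD_k$ and both $u_k$ and $L_ku_k$ depend continuously on $k$ in $L^2(\R)^3$.

\begin{lemma}\label{L:Weyl}
Suppose that for every $\delta>0$ there are $k_0\ge0$ and a continuous family $(u_k)_{k\ge k_0}$ with $\|L_{k_0}u_{k_0}\|<\delta\|u_{k_0}\|$. Then $\omega\in\sweyl(\cL)$.
\end{lemma}

\begin{proof}
Take $\delta=1/n$. The strict inequality persists for $k=|\xi|$ with $\xi$ in a shell $K_n=\{k_0<|\xi|<k_0+t_n\}$, $t_n>0$, which we choose of measure less than $1/n$. Let $E_n$ be the normalisation of $\cU^{-1}\big(1_{K_n}(\xi)u_{|\xi|}(x)\big)$. By Lemma \ref{L:fibre}, $E_n\in\cD_\omega$ and $\|L(\omega)E_n\|_{L^2}\le1/n$. Moreover, $|\langle E_n,g\rangle|\le\|\cU g\|_{L^2(\R\times K_n)}\to0$ for every $g\in L^2(\R^N)^3$.
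\end{proof}

For every $\omega\in D(\perm)$ and $w\in H^2(\R)$, the constant family $u_k=(0,0,w)^\top$ is continuous. Since $M_0^{(v)}=M_0^{(w)}$, we need to treat the $v$-system only for $k_0>0$.

\subsection{Radiation Orthogonal to the Interface}

\begin{theorem}\label{T:away}
Suppose that for some $k_0\ge0$ one of the two systems has a solution on $\R_+$ or on $\R_-$ which is bounded but not square integrable. Then $\omega\in\sweyl(\cL)$.
\end{theorem}

\begin{proof}
By symmetry we consider $\R_+$. Choose $\chi_n\in C_c^\infty(1,n+1)$ with $\chi_n=1$ on $[2,n]$ and with derivatives up to order three bounded uniformly in $n$. These derivatives are supported in two intervals of length one.

For the $w$-system take $u_k=(0,0,\chi_nw)^\top$. Then
$$L_{k_0}u_{k_0}=(0,0,-2\chi_n'w'-\chi_n''w)^\top$$
stays bounded in $L^2$ as $n\to\infty$. On the other hand $\|u_{k_0}\|\to\infty$, since $w\in L^2(\R_+)$ would imply $w''\in L^2(\R_+)$ and hence $w'\in L^2(\R_+)$.

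For the $v$-system take $u_k=qJ_k(\chi_nh)$. By \eqref{E:Ah}, $q(\chi_nh)'=q\chi_n'h-\chi_nv$ and
$$A_k(\chi_nh)=2\chi_n'v-(q\chi_n')'h+(k^2-k_0^2)q\chi_nh$$
lie in $H^1(\R)$. So the family is continuous by Lemma \ref{L:scalar}\,ii). As $v,h,v',h'$ are bounded, $L_{k_0}u_{k_0}=J_{k_0}A_{k_0}(\chi_nh)$ stays bounded in $L^2$. On $[2,n]$ we have $u_{k_0}=(qh,-\ri v/k_0,0)^\top$, so again $\|u_{k_0}\|\to\infty$.

In both cases Lemma \ref{L:Weyl} applies.
\end{proof}

Theorem \ref{T:A}(b) follows by \eqref{E:Floquet}. For Theorem \ref{T:B}(b), take $k_0=0$ and $w=\exp(\ri\sqrt{W_\pm}\,x)$.

\subsection{Radiation along the Interface}

\begin{theorem}\label{T:along}
Suppose that for some $k_0\ge0$ one of the two systems has a non-trivial solution in $L^2(\R)^2$. Then $\omega\in\sweyl(\cL)$.
\end{theorem}

\begin{proof}
The solution lies in $H^1(\R)^2$, because the coefficients are bounded. By Lemma \ref{L:Weyl} it suffices to find a continuous family with $u_{k_0}\ne0$ and $L_{k_0}u_{k_0}=0$. For the $w$-system, $u_k=(0,0,w)^\top$ is such a family.

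For the $v$-system, $A_kh=(k^2-k_0^2)qh$ may jump at $0$. As in \cite[Section 4.2]{DPSW}, we remove the jump by a term which is quadratic at the interface. Let $\eta$ vanish on $\R_-$ and be smooth with bounded support on $[0,\infty)$, with
$$\eta(0)=\eta'(0+)=0,\qquad q(0+)\eta''(0+)=\big(q(0+)-q(0-)\big)h(0).$$
Put $y_k:=h+(k^2-k_0^2)\eta$. Then $y_k,qy_k'\in H^1(\R)$, and
$$A_ky_k=(k^2-k_0^2)(qh+A_k\eta)$$
is continuous at $0$ and thus lies in $H^1(\R)$. By Lemma \ref{L:scalar}\,ii), $u_k:=qJ_ky_k$ is a continuous family with $L_{k_0}u_{k_0}=0$. Finally, $u_{k_0}=(qh,-\ri v/k_0,0)^\top\ne0$.
\end{proof}

If $d(k_0)=0$ or $\widetilde d(k_0)=0$, the corresponding solution $Y_+$ is a multiple of $Y_-$ and decays exponentially at both ends. This proves Theorem \ref{T:A}(c) and, by Lemma \ref{L:const}, Theorem \ref{T:B}(c).

When \eqref{E:nondeg} fails, there are Weyl sequences whose wave number tends to infinity.

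\begin{theorem}\label{T:sharp}
If $\omega\in\cS_0$ and \eqref{E:nondeg} fails, then $\omega\in\sweyl(\cL)$.
\end{theorem}

\begin{proof}
Let $k_0$ be large and $\phi=\phi_{k_0}$. By Lemma \ref{L:Green}, $u_k:=R_kJ_k\overline\phi$ is a continuous family. By Lemma \ref{L:scalar}\,i), $y:=W(u_{k_0})_1$ solves $A_{k_0}y=\overline\phi$. Since $\mu\equiv0$, \eqref{E:Green} and \eqref{E:phi} give $\|\phi\|^2\le Ck_0^{-1}\|y\|\,\|\phi\|$. Therefore
$$0<\|L_{k_0}u_{k_0}\|=\|J_{k_0}\overline\phi\|\le2\|\phi\|\le Ck_0^{-1}\|u_{k_0}\|,$$
and Lemma \ref{L:Weyl} applies as $k_0\to\infty$.
\end{proof}

With \eqref{E:Floquet}, this proves Theorem \ref{T:A}(e).

\section{Non-Existence of Eigenvalues}

It remains to prove Theorems \ref{T:A}(d) and \ref{T:B}(d). For the latter we follow the argument of \cite[Section 5.1]{DPSW}.

\begin{theorem}\label{T:eigen}
Every eigenvalue of $\cL$ has infinite geometric multiplicity. If $\perm_\pm$ are independent of $x_1$, there is no eigenvalue outside $\Omega_0$.
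\end{theorem}

\begin{proof}
Let $0\ne E\in\ker L(\omega)$ and $u=\cU E$. The set $K:=\{\xi:u(\cdot,\xi)\ne0\}$ has positive measure, so it contains disjoint sets $K_1,K_2,\dots$ of positive measure. By Lemma \ref{L:fibre}, the fields $\cU^{-1}(1_{K_j}u)$ lie in $\ker L(\omega)$. They are non-zero and mutually orthogonal, which proves the first statement.

Now let $W_\pm$ be non-zero constants. By Lemma \ref{L:system}, for a.e.\ $\xi\in K$ one of the two systems with $k=|\xi|$ has a non-trivial solution in $H^1(\R)^2$. By Lemma \ref{L:const}, this happens for at most one value of $k$. Hence $K$ is a null set, a contradiction.
\end{proof}

\end{document}
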